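\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\CC{{\mathbb C}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{WT}{Welters' Theorem}
\newtheorem*{CMT}{Coppens-Martens Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Welters' Theorem in higher multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the inclusions between translates of Brill-Noether loci on every curve of sufficiently large gonality. This extends Welters' description of the surface $C-C$ to points of any multiplicity on the theta divisor. We also show that the extension is false without a hypothesis on the gonality, however large the genus.
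\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $\Theta\subset \Pic^{g-1}(C)$ be its theta divisor. By the Riemann Singularity Theorem, the points of multiplicity greater than $r$ on $\Theta$ form the Brill-Noether locus $W^r_{g-1}$ of line bundles with at least $r+1$ independent sections. The translations that keep all of these points on $\Theta$ form a closed set
\[
T_r=\{\xi\in\Pic^0(C) \ | \ W^r_{g-1}+\xi\subset\Theta\}.
\]
Write $C_p-C_q$ for the set of classes $E-F$, with $E$ and $F$ effective of degrees $p$ and $q$; it is empty if $p$ or $q$ is negative. Removing $r$ points costs at most $r$ sections, so $T_r$ contains $C_r-C_r$. For the singular locus of $\Theta$, there are no other such translations.

\begin{WT}[\cite{Welters86}]
If $g\geq 5$ then $T_1=C-C$.
\end{WT}

\noindent This recovers the surface $C-C$ directly from the polarized Jacobian. Welters was motivated by a question of Mumford \cite{Mumford84} and by work of Teixidor i Bigas \cite{Teixidor84}. He used the theorem to prove a conjecture of van Geemen and van der Geer on second order theta functions with a fourfold zero at the origin \cite{vGvdG86}.

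The problem we consider is whether $T_r=C_r-C_r$ for $r\geq 2$, and more generally whether all inclusions between translates of Brill-Noether loci come from adding and removing points. We understand this question to go back to \cite{Welters86}. For loci of effective divisors the answer is classical; it is used in Martens' proof of the Torelli Theorem \cite{Martens63}, and it is the basic example of the theta duality of Pareschi and Popa \cite{PareschiPopa08}. Pauly and Previato have related the fourfold $C_2-C_2$ to second order theta functions with a sixfold zero \cite{PaulyPreviato01}. We know of no published extension of Welters' Theorem to arbitrary curves for any $r\geq 2$. One difficulty is that the theorem concerns each individual curve. For $r\geq 2$, the classical theory gives neither the dimension of $W^r_{g-1}$ on an arbitrary curve nor its reducedness, and the inclusion defining $T_r$ is only set-theoretic.

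\smallskip

We show that the answer is affirmative on every curve whose gonality is large compared to $r$, and negative on some curves of small gonality. It is convenient to index Brill-Noether loci by the dimensions of both cohomology groups. For positive integers $a$ and $b$, let
\[
W_{a,b}=W^{a-1}_{g-1+a-b}
\]
be the locus of line bundles of degree $g-1+a-b$ with $h^0\geq a$, or equivalently $h^1\geq b$. Thus $\Theta=W_{1,1}$. Set
\[
\Gamma(m)=2^{24}\,m^{11}\,8^m.
\]

\begin{thm}\label{thm:Main}
Let $m\geq 2$, and suppose the gonality of $C$ is greater than $\Gamma(m)$. Let $a,b,a',b'$ be positive integers at most $m$, and let $\xi$ be a divisor class of degree $(b-b')-(a-a')$. Then
\[
W_{a,b}+\xi\subset W_{a',b'} \quad\mbox{if and only if}\quad \xi\in C_{b-b'}-C_{a-a'}.
\]
In particular, $T_r=C_r-C_r$ for $1\leq r<m$.
\end{thm}

\noindent No generality is assumed. For instance, the theorem applies to all smooth plane curves of sufficiently large degree. As in Welters' paper, there is a consequence for second order theta functions. Let $\Theta_0\subset\Pic^0(C)$ be a symmetric theta divisor. Each $L$ in $W^r_{g-1}$ gives a member
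\[
\Delta_L=\{\xi \ | \ L+\xi\in\Theta\}+\{\xi \ | \ L-\xi\in\Theta\}
\]
of $|2\Theta_0|$ with multiplicity at least $2r+2$ at the origin.

\begin{cor}\label{cor:theta}
Let $r\geq 1$, and suppose the gonality of $C$ is greater than $\Gamma(r+1)$. Then $C_r-C_r$ is the set-theoretic intersection of the divisors $\Delta_L$, for $L\in W^r_{g-1}$. Hence the members of $|2\Theta_0|$ with multiplicity at least $2r+2$ at the origin have no base points outside $C_r-C_r$.
\end{cor}

A coarser statement holds with no hypothesis on the curve.

\begin{cor}\label{cor:all}
Let $r\geq 1$ and $f=r\,\Gamma(r+1)$. Then $T_r\subset C_f-C_f$ for every curve $C$, of any genus.
\end{cor}

\noindent Here one cannot take $f=r$, even after excluding finitely many genera.

\begin{thm}\label{thm:Counter}
For every $r\geq 2$ and $g\geq 3r^2$ there is a curve of genus $g$ and gonality $2r$ for which $T_r$ is strictly larger than $C_r-C_r$.
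\end{thm}

The proof of Theorem~\ref{thm:Main} begins with conormal spaces. An inclusion between translates forces a short relation $\sum s_it_i=0$ among products of sections, for every line bundle in a subvariety of small codimension in the Picard variety. Such a subvariety contains many line bundles $L_0-D$, where $L_0$ is fixed and much more special. We show that $D$ can be moved while the $t_i$ stay fixed. The $s_i$ then form sections of a single vector bundle, and there are so many of them that this bundle contains a pencil. The pencil produces the divisors $E$ and $F$.

The bound $\Gamma(m)$ is surely far too large, and we do not classify the exceptional curves below it. Any valid bound is at least quadratic in $m$, because $W_{m,m}$ is empty on a general curve of genus $m^2-1$. We expect this to be the correct order of growth.

\begin{conj}
Theorem~\ref{thm:Main} holds with $\Gamma(m)$ replaced by a constant multiple of $m^2$.
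\end{conj}

\begin{rem}
By Lemma~\ref{lem:Jump} below, $\xi$ is in $T_r$ exactly when
\[
|\mult_{x+\xi}\Theta-\mult_x\Theta|\leq r
\]
for all $x$. In the range of Theorem~\ref{thm:Main}, the largest change in multiplicity caused by a translation is therefore its word length with respect to the generating set $C-C$ of the Jacobian.
\end{rem}

\section{Preliminaries}

This section collects the facts about special divisors that we need. The standard reference is \cite{ACGH}. We use additive notation for line bundles, and write $K$ for the canonical bundle and $\gamma$ for the gonality of $C$. Sections of $L+D$, for a divisor $D$, are viewed as rational sections of $L$.

\subsection{Brill-Noether loci and conormal spaces}\label{sec:BN}

The following hold on every curve. The locus $W_{a,b}$ is nonempty if $ab\leq g$, by the existence theorem of Kempf, Kleiman, and Laksov \cite[Chapter~V]{ACGH}; in particular, $g\geq 2\gamma-3$. It is connected if $ab<g$ \cite{FultonLazarsfeld81}. It is a determinantal scheme, each of its components has codimension at most $ab$, and the general point of each component has $h^0=a$ and $h^1=b$ \cite[IV.3]{ACGH}. At a point $L$ with $h^0(L)=a$, its Zariski tangent space is the annihilator of the image of the Petri map
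\[
H^0(L)\otimes H^0(K-L)\rightarrow H^0(K);
\]
see \cite[IV.4]{ACGH}.

Let $X$ be an irreducible closed subvariety of $\Pic^d(C)$. At a smooth point $L$ of $X$, the conormal space $N^*_LX$ is a subspace of $H^0(K)$. For any fixed divisor class $\eta$, the function $h^0(L+\eta)$ is constant on a dense open subset of $X$. The description of tangent spaces therefore gives
\begin{equation}\label{eq:Conormal}
H^0(L+\eta)\cdot H^0(K-L-\eta)\subset N^*_LX, \quad\mbox{for general } L\in X.
\end{equation}

\subsection{General points}

In characteristic zero, a linear series is unramified at a general point. By induction, for any line bundle $M$, positive integers $k_i$, and general points $x_i$, we have
\begin{equation}\label{eq:General}
h^0\Big(M-\sum k_ix_i\Big)=\max\Big\{0,\ h^0(M)-\sum k_i\Big\}.
\end{equation}

\begin{lem}\label{lem:Jump}
Let $\eta$ be a class of degree zero such that $W_{m,m}+\eta\subset\Theta$. Then
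\[
|h^0(M+\eta)-h^0(M)|\leq m-1
\]
for every line bundle $M$, of any degree.
\end{lem}

\begin{proof}
Let $Q$ and $P$ be general effective divisors of degrees $h^0(M+\eta)$ and $h^1(M+\eta)$. By \eqref{eq:General} and Serre duality, $M+\eta-Q+P$ has no cohomology. So $M-Q+P$ has degree $g-1$ and is not in $W_{m,m}$. It follows that
\[
h^0(M)-h^0(M+\eta)\leq h^0(M-Q+P)\leq m-1.
\]
For the other inequality, replace $M$ by $K-M-\eta$ and apply Riemann-Roch.
\end{proof}

\subsection{Pencils and gonality}

Large gonality limits the dimensions of families of pencils. To see this we follow the tangent space argument in Martens' Theorem \cite{Martens67}, using the following result in place of Clifford's inequality.

\begin{CMT}[\cite{CoppensMartens91}]
If $h^0(M)\geq 2$ and $h^1(M)\geq 2$ then
\[
\deg M-2h^0(M)+2\geq\gamma-3.
\]
\end{CMT}

\begin{lem}\label{lem:Pencils}
Let $q$ and $\nu$ be nonnegative integers with $\gamma>2(q+\nu)$. Let $Y$ be an irreducible closed subvariety of codimension at most $q$ in $\Pic^d(C)$, where $d\leq g+\nu$. Then, for general $M\in Y$, every effective divisor $F$ such that $h^0(M-F)\geq 2$ has degree at most $q+2\nu$.
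\end{lem}

\begin{proof}
We first show that, for $k\leq g$, each component of $W^1_k$ has dimension at most
\[
k-\min\{g-k+1,\ (\gamma+1)/2\}.
\]
The general point of the component is the sum of a complete base point free pencil $A$, of some degree $k_0\leq k$, and an effective divisor of degree $k-k_0$. By the base point free pencil trick, the kernel of the Petri map of $A$ is $H^0(K-2A)$. The tangent space to $W^1_{k_0}$ at $A$ thus has dimension
\[
2k_0-g-2+h^1(2A)=h^0(2A)-3.
\]
If $h^1(2A)\leq 1$, this is at most $k_0-(g-k+1)$. Otherwise, it is at most $k_0-(\gamma+1)/2$, by the Coppens-Martens Theorem. Adding $k-k_0$ for the base points gives the bound.

If the lemma fails, then $Y\subset W^1_{d-f}+W^0_f$ for some $f>q+2\nu$. For $k=d-f$, both $g-k$ and $(\gamma+1)/2$ exceed $q+\nu$. Hence $\dim Y<d-q-\nu\leq g-q$, a contradiction.
\end{proof}

\section{From large to small gonality}

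In this section we treat the curves that are not covered by Theorem~\ref{thm:Main}. We first deduce the uniform bound from that theorem, and then construct the counterexamples.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Theorem~\ref{thm:Main}, we may assume that $C$ has a pencil $A$ of degree $k\leq\Gamma(r+1)$. If $rk\geq g$ then $C_{rk}-C_{rk}$ is the whole Jacobian. Otherwise, $rA+D$ is in $W^r_{g-1}$ for every effective $D$ of degree $g-1-rk$. So, for $\xi$ in $T_r$, the class $\xi+rA+D$ is effective for all such $D$. If $\xi+rA$ were not effective, it would have $h^1=g-1-rk$, and $\xi+rA+D$ would have no cohomology for general $D$. Therefore $\xi+rA$ is effective, and $\xi$ is in $C_{rk}-C_{rk}\subset C_f-C_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
Let $Y$ be an elliptic curve, and let $\pi:C\rightarrow Y$ be a cover of degree $r$ with $2g-2$ simple branch points and monodromy group $S_r$. To obtain one, send the two standard generators of the fundamental group to $(1\,2\cdots r)$ and the identity, and the loop around each branch point to $(1\,2)$. Then $C$ has genus $g$, and there is no field strictly between $\CC(Y)$ and $\CC(C)$.

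Every rational function of degree at most $3r$ on $C$ is pulled back from $Y$. Indeed, any other such function would generate $\CC(C)$ over $\CC(Y)$, and the Castelnuovo-Severi inequality \cite[Theorem~3.11.3]{Stichtenoth09} would give
\[
g\leq r+(r-1)(3r-1)<3r^2.
\]
In particular, $C$ has gonality $2r$.

Fix an effective divisor $N$ of degree two on $Y$, and let $A=\pi^*N$. Let $y_1+\cdots+y_4$ be a general member of $|2N|$. The $y_i$ are distinct, none of them is a branch point, and no $y_i+y_j$ with $i\neq j$ is equivalent to $N$. Choose $d_i$ distinct points over $y_i$, where $d_1=d_2=\lfloor r/2\rfloor$ and $d_3=d_4=\lceil r/2\rceil$. Let $D$ be the sum of these $2r$ points, and let $D'$ be the sum of the other points in the four fibers, so $D+D'\sim 2A$. We claim that
\[
\xi=D-A
\]
is in $T_r$ but not in $C_r-C_r$.

Let $L$ be in $W^r_{g-1}$. If $L-A$ is effective, then so is $L+\xi=(L-A)+D$. If not, the base point free pencil trick gives $h^0(L+A)\geq 2r+2$. Since $\chi(L+A)=2r$, the class $K-L-A$ is then effective. Hence so is $K-L-\xi=(K-L-A)+D'$. In both cases $L+\xi$ is in $\Theta$, so $\xi$ is in $T_r$.

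Now suppose $\xi\sim E-F$, with $E$ and $F$ effective of degree $r$. The equivalence $D+F\sim A+E$ is given by a function of degree at most $3r$, which comes from $Y$. So
\[
E-F=D-\pi^*N'
\]
as divisors, for some divisor $N'\sim N$. The absolute values of the coefficients on the left add up to at most $2r$. On the right, each of the four fibers contributes at least $\lfloor r/2\rfloor$ to this sum. There is a further contribution of at least $r$ if some $y_i$ has a coefficient other than zero or one in $N'$, or if any other point appears in $N'$. Since $4\lfloor r/2\rfloor+r>2r$, neither of these occurs. Thus $N'=y_i+y_j$ with $i\neq j$, contrary to our choice.
\end{proof}

\section{Short relations in small codimension}

We now study the relations among products of sections that arise from \eqref{eq:Conormal}.

\begin{defn}
Let $\eta_1,\ldots,\eta_p$ be divisor classes of degree zero, and let $E$ be an effective divisor. A \emph{relation} for a line bundle $L$ is a nonzero element $(\Phi_1,\ldots,\Phi_p)$ in the kernel of the multiplication map
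\[
\bigoplus_{j=1}^p H^0(L+\eta_j+E)\otimes H^0(K-L-\eta_j)\longrightarrow H^0(K+E).
\]
Its \emph{length} is the sum of the ranks of the tensors $\Phi_j$.
\end{defn}

\noindent The line bundles that have a relation of length at most $\ell$ form a closed subset of $\Pic^d(C)$. To see this, twist by a fixed effective divisor of large degree. The two factors in the $j$th summand become the fiberwise kernels of maps $\varphi_j$ and $\psi_j$ of vector bundles on $\Pic^d(C)$. A relation is then a tuple of tensors $\Phi_j$ in the fibers of the tensor products of the source bundles, killed by $\varphi_j\otimes 1$ and $1\otimes\psi_j$, whose products sum to zero. These conditions and the bound on the length define a closed subset of a projective bundle over $\Pic^d(C)$.

For integers $\ell\geq 2$ and $c\geq 1$, set
\[
\Lambda(\ell,c)=36\,\ell\,2^\ell c^2.
\]
The following result says that short relations are rare, unless two of the $\eta_j$ differ by a divisor with few points.

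\begin{thm}\label{thm:Technical}
Let $\Lambda=\Lambda(\ell,c)$, and suppose $\gamma>\Lambda$. Let $p$ be one or two, and assume that $\deg E\leq c$ and
\begin{equation}\label{eq:Bounded}
|h^0(M+\eta_j)-h^0(M)|\leq c
\end{equation}
for all $j$ and all line bundles $M$. Let $X$ be an irreducible closed subvariety of codimension at most $c$ in $\Pic^{g-1-\delta}(C)$, where $0\leq\delta\leq c$. If the general $L\in X$ has a relation of length at most $\ell$, then $p=2$ and $\eta_2-\eta_1$ is in $C_\Lambda-C_\Lambda$.
\end{thm}

\noindent We postpone the proof, and first derive Theorem~\ref{thm:Main} and Corollary~\ref{cor:theta}. The theorem is applied twice, once to bound the number of points needed to write $\xi$, and once more to determine this number exactly.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $\xi$ is in $C_{b-b'}-C_{a-a'}$ then adding $\xi$ lowers $h^0$ by at most $a-a'$, which gives the inclusion. For the converse, set $f=\Lambda(m+1,m^2)$, and note that
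\begin{equation}\label{eq:Constants}
f\leq\Lambda(m+1,3f)=9\cdot 72^3\,(m+1)^3\,8^m\,m^8\leq\Gamma(m)<\gamma.
\end{equation}
In the first two steps we assume that $a'=b'=1$, so $W_{a,b}+\xi\subset\Theta$.

\smallskip

\emph{Step 1.} We show that $\xi$ is a difference of effective divisors of degree at most $f+m$. Choose effective divisors $P$ and $Q$ of degrees $m-b$ and $m-a$, and let $\eta=\xi+P-Q$. Since $W_{m,m}+P-Q\subset W_{a,b}$, we have $W_{m,m}+\eta\subset\Theta$. By Lemma~\ref{lem:Jump}, the classes $\eta_1=0$ and $\eta_2=\eta$ satisfy \eqref{eq:Bounded} with $c=m^2$.

Let $L$ be general in a component $X$ of $W_{m,m}$. There are nonzero sections $s$ of $L+\eta$ and $t$ of $K-L-\eta$. By \eqref{eq:Conormal}, multiplication gives a map
\[
\big(H^0(L)\otimes H^0(K-L)\big)\oplus\CC\,(s\otimes t)\longrightarrow N^*_LX.
\]
The source has dimension $m^2+1$ and the target has dimension at most $m^2$. So $L$ has a relation of length at most $m+1$, with $E=0$. By Theorem~\ref{thm:Technical}, $\eta$ is in $C_f-C_f$. Hence
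\[
\xi\sim E-F,
\]
where $E$ and $F$ are now effective divisors of degree at most $f+m$, which we may take to have disjoint supports.

\smallskip

\emph{Step 2.} We show that $\deg F\leq a-1$. Let $L$ be general in a component $X$ of $W_{a,b}$. Apply Theorem~\ref{thm:Technical} to the translate $X-F$, with $p=1$, $\eta_1=0$, the divisor $E+F$, and $(\ell,c)=(m+1,3f)$. Here $\delta=\deg E$. We find that the kernel of
\[
H^0(L+E)\otimes H^0(K-L+F)\longrightarrow H^0(K+E+F)
\]
contains no nonzero tensor of rank at most $m+1$. Every tensor in the subspace $H^0(L)\otimes H^0(K-L)$ has rank at most $m$. So the Petri map of $L$ is injective, and its image, of dimension $ab$, is all of $N^*_LX$.

Suppose $s\in H^0(L+E)$ and $t\in H^0(K-L+F)$ are nonzero and $st$ is in $N^*_LX$. Then $st$ is the image of some $\Phi$ in $H^0(L)\otimes H^0(K-L)$. The tensor $s\otimes t-\Phi$ is in the kernel above and has rank at most $m+1$, so it vanishes. Thus
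\begin{equation}\label{eq:Factor}
st\in N^*_LX \quad\mbox{implies}\quad s\in H^0(L) \mbox{ and } t\in H^0(K-L).
\end{equation}

Since $L+\xi$ is in $\Theta$, there are nonzero sections $s$ of $L+E-F$ and $t$ of $K-L-E+F$. By \eqref{eq:Conormal} and \eqref{eq:Factor}, $s$ lies in
\[
H^0(L)\cap H^0(L+E-F)=H^0(L-F).
\]
Now apply \eqref{eq:Conormal} with $\eta=-F$. It shows that $st'$ is in $N^*_LX$ for every $t'$ in $H^0(K-L+F)$. By \eqref{eq:Factor} again, $H^0(K-L+F)=H^0(K-L)$, which has dimension $b$. Riemann-Roch then gives
\[
1\leq h^0(L-F)=a-\deg F.
\]
Since $\deg\xi=b-a$, it follows that $\xi$ is in $C_{b-1}-C_{a-1}$.

\smallskip

\emph{Step 3.} Let $a'$ and $b'$ be arbitrary, and suppose $W_{a,b}+\xi\subset W_{a',b'}$. For any effective $P$ and $Q$ of degrees $b'-1$ and $a'-1$, we have $W_{a',b'}+P-Q\subset\Theta$. By the case already proved,
\[
\xi+P-Q\sim E-F
\]
for some effective $E$ and $F$ of degrees $b-1$ and $a-1$. In particular, $\xi\sim E_0-F_0$, where $E_0$ and $F_0$ are effective, of degree at most $2m$, and have disjoint supports. Now choose $P$ and $Q$ so that $E_0$, $F_0$, $P$, and $Q$ have pairwise disjoint supports. The equivalent effective divisors $E_0+P+F$ and $E+F_0+Q$ have degree at most $4m<\gamma$, so they are equal. Hence $E\geq E_0+P$ and $F\geq F_0+Q$. Therefore $\deg E_0\leq b-b'$ and $\deg F_0\leq a-a'$, and adding a common effective divisor to $E_0$ and $F_0$ puts $\xi$ in $C_{b-b'}-C_{a-a'}$.
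\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Let $m=r+1$. We first check that $W_{m,m}$ is irreducible. By \eqref{eq:Constants}, Theorem~\ref{thm:Technical} applies with $p=1$, $\eta_1=0$, $E=0$, and $(\ell,c)=(m+1,(m+1)^2)$. It shows that the Petri map is injective at the general point of each component of $W_{m,m}$ and of $W_{m+1,m+1}$. So these loci have pure codimension $m^2$ and $(m+1)^2$. It follows that the general point of any divisor in $W_{m,m}$ has $h^0=m$. Its Petri map is injective, by the same theorem, so $W_{m,m}$ is smooth in codimension one. It is also Cohen-Macaulay, being determinantal of the expected codimension. Hence it is normal, and it is irreducible because it is connected.

If $\xi$ lies on every $\Delta_L$, then $W_{m,m}$ is contained in the union of $\Theta-\xi$ and $\Theta+\xi$, and hence in one of them. By Theorem~\ref{thm:Main}, either $\xi$ or $-\xi$ is in $C_r-C_r$, and this set is symmetric. The opposite inclusion is clear.
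\end{proof}

\begin{ex}
The conclusion of Theorem~\ref{thm:Technical} reflects relations that do occur. Take $\eta_1=0$ and $\eta_2=P-Q$, with $P$ and $Q$ effective of degree $r$, and let $L$ be in $W^r_{g-1}$. Choose nonzero sections $s$ of $L-Q$ and $t$ of $K-L-P$. Then $s\otimes t$ belongs to both summands, and $(s\otimes t,-s\otimes t)$ is a relation of length two.
\end{ex}

The proof of Theorem~\ref{thm:Technical} rests on two propositions. The first is in the spirit of Terracini's Lemma. It says that, when a divisor moves in a family of small codimension, only a few of its points can take part in a linear dependence. For $x$ in $C^n$, write $D_x=x_1+\cdots+x_n$.

\begin{prop}\label{prop:Poles}
Let $n>6c$, and let $Z\subset C^n$ be an irreducible subvariety of dimension $n-c$. Let $N_1,\ldots,N_p$ be line bundles with $h^0(N_j)\geq n+c+1$, where $p\leq 2$. Then there is a locally closed subvariety $Z'\subset Z$, of dimension at least $n-6c$, such that each space of rational sections
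\[
B_j=H^0(K-N_j+D_x)
\]
is independent of $x\in Z'$ and has dimension at most $h^1(N_j)+c$.
\end{prop}

\begin{proof}
After renumbering, the projection of $Z$ to the first $n-c$ factors is dominant. Call these indices \emph{free}, and write $D_x=G_x+P_x$, where $G_x$ is the sum of the free coordinates and $P_x$ has degree $c$. We shrink $Z$ so that this projection is \'etale, the free coordinates are distinct, and any two coordinates are either always equal or never equal. We also assume that the numbers $h^0(K-N_j+D_x)$ and $h^0(K-N_j+D_x-x_i)$ are constant. By \eqref{eq:General}, for general $x$ we have $h^0(K-N_j+G_x)=h^1(N_j)$. Hence
\[
h^0(K-N_j+D_x)\leq h^1(N_j)+c.
\]

Fix $j$, and write $N=N_j$. Say that a free index $i$ is \emph{polar} for $N$ if $x_i$ is not in the support of $P_x$ and some element of $H^0(K-N+D_x)$ has a pole at $x_i$. This does not depend on $x$. We claim that at most $2c$ indices are polar.

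Suppose $I$ is a set of $2c+1$ polar indices. The spaces $H^0(K-N+D_x)$ form a vector bundle on $Z$. Near a general point of $Z$, choose a section $\sigma_x$ of this bundle that has a pole at $x_i$ for every $i\in I$. We regard $\sigma_x$ as a family of rational sections of the fixed line bundle $K-N$. Local coordinates on $C$ at the free points give local coordinates on $Z$, and we write $\partial_i$ for the corresponding derivatives. Near a point of multiplicity $k$ in $D_x$, we have
\[
\sigma_x=\frac{h(x,z)}{(z-w(x))^k},
\]
with $h$ holomorphic, where $w(x)$ is the position of the point. So $\partial_i\sigma_x$ has a pole of order at most $k+1$ there, and of order at most $k$ if $\partial_iw=0$. Therefore, for $i\in I$, the section $\partial_i\sigma_x$ lies in
\[
V=H^0\Big(K-N+G_x+\sum_{i'\in I}x_{i'}+2P_x\Big).
\]
It has a pole of order exactly two at $x_i$, and of order at most one at the other points indexed by $I$. These $2c+1$ sections are thus independent modulo $H^0(K-N)$, so $\dim V\geq h^1(N)+2c+1$.

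On the other hand, $G_x+\sum_{i\in I}x_i$ has degree $n+c+1\leq h^0(N)$ and general support. By \eqref{eq:General}, it imposes independent conditions on $H^0(N)$, so adding it to $K-N$ creates no new sections. Adding $2P_x$ creates at most $2c$. So $\dim V\leq h^1(N)+2c$, and this contradiction proves the claim.

Now choose a point of $Z$, and let $Z'$ be a component of the locus where the $c$ coordinates that are not free, and the coordinates that are polar for some $N_j$, have the same values as at this point. We have fixed at most $5c$ coordinates, so $\dim Z'\geq n-6c$. Any free coordinate in the support of $P_x$ is also constant on $Z'$. Let $R$ be the sum of all of these constant coordinates. Elements of $H^0(K-N_j+D_x)$ have no poles at the remaining coordinates, so this space is $H^0(K-N_j+R)$ for all $x$ in $Z'$.
\end{proof}

The second proposition finds a pencil in a sheaf whose sections vanish at nearly as many general points as its ambient summands allow.

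\begin{prop}\label{prop:Line}
Let $H$, $e$, and $\rho$ be positive integers with $H>2^{\rho-1}e$. Let $\cK$ be a subsheaf of rank at most $\rho$ in a direct sum of line bundles $M_i$, with $h^0(M_i)\leq H$ for all $i$. Suppose $H^0(\cK(-T))$ is nonzero for a general effective divisor $T$ of degree $H-e$. Then $\cK$ has an invertible subsheaf $A$ with $h^0(A)\geq 2$.
\end{prop}

\begin{proof}
Let $T_k$ be a general effective divisor of degree $k$. For $0\leq k<H-e$, the subsheaf of $\cK(-T_k)$ generated by global sections has rank
\[
h^0(\cK(-T_k))-h^0(\cK(-T_{k+1})),
\]
which is positive. If this rank is one for some $k$, then the subsheaf is invertible. It has at least two sections, since $h^0(\cK(-T_{k+1}))\geq 1$, and we are done. This covers the case $\rho=1$, and we continue by induction on $\rho$.

We may now assume that all of these ranks are at least two. Then $\rho\geq 2$, so $k=H-2e$ is positive, and
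\[
h^0(\cK(-T_k))\geq 2e+1.
\]
Choose $i$ such that the projection $\cK\rightarrow M_i$ is nonzero, and let $\cK'$ be its kernel, which has rank at most $\rho-1$. By \eqref{eq:General}, $h^0(M_i(-T_k))\leq 2e$. Hence $H^0(\cK'(-T_k))$ is nonzero. The induction hypothesis applies to $\cK'$, with $2e$ in place of $e$.
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:Technical}]
By closedness, every $L$ in $X$ has a relation of length at most $\ell$. Set
\[
n=3\,\ell\,2^\ell c, \qquad q=(n+2c+1)(3c+1), \qquad \nu=n+c.
\]
Since $n\geq 24c$, we have $q\leq 9nc/2$ and $\nu\leq 3nc/2$. Therefore
\[
2(q+\nu)\leq 12nc=\Lambda<\gamma\leq g.
\]

Let $L_0$ be general in a component of $W_{n+2c+1,\,2c+1+\delta}$. This locus is nonempty, its components have codimension at most $q$, and $L_0$ has degree $g-1-\delta+n$. Let $N_j=L_0+\eta_j$. By \eqref{eq:Bounded},
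\begin{equation}\label{eq:Sizes}
h^0(N_j)\geq n+c+1,\qquad h^0(N_j+E)\leq n+4c+1,\qquad h^1(N_j)\leq 4c+1.
\end{equation}
Each $N_j+E$ is general in a translate of the chosen component and has degree at most $g+\nu$. So, by Lemma~\ref{lem:Pencils}, for every effective divisor $F$,
\begin{equation}\label{eq:Fixed}
h^0(N_j+E-F)\geq 2\quad\mbox{implies}\quad\deg F\leq\Lambda.
\end{equation}

Consider the map $C^n\rightarrow\Pic^{g-1-\delta}(C)$ taking $x$ to $L_0-D_x$. By Poincar\'e's formula, the class of its image is a positive multiple of $\theta^{g-n}$, where $\theta$ is the ample class of the theta divisor. Since $\dim X\geq g-n$, the image meets $X$. The target is smooth, so every component of the preimage of $X$ has codimension at most $c$. Choose an irreducible subvariety $Z$ of dimension $n-c$ in this preimage, and let $Z'$ and $B_j$ be given by Proposition~\ref{prop:Poles}. By \eqref{eq:Sizes}, $\dim B_j\leq 6c$.

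For each $x$ in $Z'$, the line bundle $L_0-D_x$ has a relation of some length $k\leq\ell$. Writing each tensor with the least possible number of terms, we obtain an identity
\begin{equation}\label{eq:Relation}
s_1t_1+\cdots+s_kt_k=0, \qquad s_i\in H^0(N_{j(i)}+E-D_x),\quad t_i\in B_{j(i)}.
\end{equation}
Here the $s_i$ are nonzero and, for each $j$, the $t_i$ with $j(i)=j$ are linearly independent. There are finitely many choices for $k$ and the indices $j(i)$. For each choice, the tuples $(t_i)$ vary in a variety of dimension at most $6\ell c$ that does not depend on $x$, and the pairs $(x,(t_i))$ for which \eqref{eq:Relation} has a nonzero solution $(s_i)$ form a constructible set. Hence there is a single tuple $(t_i)$ for which \eqref{eq:Relation} has a nonzero solution for all $x$ in a subvariety of $C^n$ of dimension at least
\[
n'=n-6c-6\ell c.
\]
This subvariety dominates $C^{n'}$ under some coordinate projection. So a general effective divisor $T$ of degree $n'$ is contained in one of the corresponding divisors $D_x$.

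Fix this tuple, and let $\cK$ be the kernel of
\[
(t_1,\ldots,t_k):\ \bigoplus_{i=1}^k\,(N_{j(i)}+E)\longrightarrow K+E+R,
\]
where $R$ is any effective divisor bounding the poles of the $t_i$. Then $\cK$ is a subbundle of rank at most $\ell-1$, and we have shown that $H^0(\cK(-T))$ is nonzero for general $T$ of degree $n'$. Set $H=n+4c+1$ and
\[
e=H-n'=10c+1+6\ell c\leq 12\ell c.
\]
Then $2^{\ell-2}e\leq n<H$. By \eqref{eq:Sizes} and Proposition~\ref{prop:Line}, the bundle $\cK$ has an invertible subsheaf $A$ with $h^0(A)\geq 2$.

The inclusion of $A$ is given by sections $u_i$ of $N_{j(i)}+E-A$, not all zero, such that
\[
u_1t_1+\cdots+u_kt_k=0.
\]
If $u_i$ is nonzero, then its divisor $F_i$ has degree at most $\Lambda$, by \eqref{eq:Fixed}. Since $\Lambda<\gamma$, we have $h^0(F_i)=1$. So the nonzero $u_i$ with a given value of $j(i)$ are proportional to each other. If only one value of $j(i)$ occurred among the nonzero $u_i$, the last identity would be a linear dependence among the corresponding $t_i$, which is impossible. Therefore $p=2$, and there are nonzero $u_i$ and $u_{i'}$ with $j(i)=2$ and $j(i')=1$. Then
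\[
\eta_2-\eta_1\sim F_i-F_{i'},
\]
which lies in $C_\Lambda-C_\Lambda$.
\end{proof}

\end{document}
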